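\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ab}[1]{\lvert #1 \rvert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lmin}{\lambda_{\mathrm{min}}}
\newcommand{\lmax}{\lambda_{\mathrm{max}}}

\title{Random loops show that the inertia bound is far from tight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The inertia bound says that the independence number of a graph is at most the number of non-negative eigenvalues of any of its weighted adjacency matrices. Kwan and Wigderson showed that this bound can be very weak: whatever the weights, an $n$-vertex $C_4$-free graph has at least $(\sqrt3-\frac32)n$ non-negative eigenvalues, and a graph of girth at least $5$ has at least $n/4$.

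We give a simpler, self-contained proof. The idea is to attach a small loop of random sign to every vertex. This removes the need for induction, for Hall's theorem and for the characterization of scalable matrices, and a single application of the AM--GM inequality replaces two quoted moment inequalities. Both bounds come out of one computation, which also raises the constant $\sqrt3-\frac32$ to $\frac{15}{64}$.
\end{abstract}

\section{Introduction}

Eigenvalues are one of the main tools for bounding the independence number $\alpha(G)$ of a graph $G$, and they lie behind many results in extremal set theory (see e.g.\ \cite{GoMe}). Two inequalities of this kind are classical. The first, due to Hoffman, uses the extreme eigenvalues.

\begin{theorem}[Ratio bound]\label{thm:ratio}
Let $G$ be an $n$-vertex regular graph of positive degree, and let $\lmin$ and $\lmax$ be the least and greatest eigenvalues of its adjacency matrix. Then
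\[
\alpha(G)\le \frac{\ab{\lmin}}{\lmax-\lmin}\,n.
\]
\end{theorem}

The second uses only the signs of the eigenvalues. Let $G$ be a simple graph on $[n]=\{1,\dots,n\}$. Throughout, a \emph{weighted adjacency matrix} of $G$ is a complex Hermitian matrix $A$ with $A_{ij}=0$ unless $ij$ is an edge; in particular, its diagonal is zero. We write $n_{\ge0}(A)$ and $n_{>0}(A)$ for the numbers of non-negative and of positive eigenvalues of a Hermitian matrix $A$, counted with multiplicity.

\begin{theorem}[Inertia bound]\label{thm:inertia}
Every weighted adjacency matrix $A$ of a graph $G$ satisfies $\alpha(G)\le n_{\ge0}(A)$.
\end{theorem}

This goes back to Cvetkovi\'c \cite{Cve71}, and the weighted form to Calderbank and Frankl \cite{CaFr}. Godsil asked whether the weights can always be chosen so that equality holds. Sinkovic \cite{Sin18} found a $17$-vertex graph for which no real weights achieve this, and larger gaps follow from work on the \emph{quantum independence number} $\alpha_q$ by Man\v cinska and Roberson \cite{MaRo} and by Wocjan, Elphick and Abiad \cite{WEA22}. Kwan and Wigderson \cite{KW} then showed that the gap can be linear in $n$, even in graphs for which the ratio bound is $o(n)$.

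\begin{theorem}[{\cite[Theorem 1.6]{KW}}]\label{thm:separation}
There are arbitrarily large $n$ for which some $n$-vertex regular graph $G$ satisfies
\[
\alpha(G)\le\alpha_q(G)\le \frac{\ab{\lmin}}{\lmax-\lmin}\,n\le 4n^{3/4},
\]
while all of its weighted adjacency matrices $A$ have $n_{\ge0}(A)\ge n/4$.
\end{theorem}

They deduced this from the following general statement, which is the heart of their paper. Here a graph is \emph{$C_4$-free} if it has no cycle of length four, induced or not.

\begin{theorem}[{\cite[Theorem 1.7]{KW}}]\label{thm:KW}
Let $A$ be a weighted adjacency matrix of an $n$-vertex $C_4$-free graph $G$. Then $n_{\ge0}(A)\ge(\sqrt3-\frac32)n$. If $G$ has girth at least $5$, then $n_{\ge0}(A)\ge n/4$.
\end{theorem}

Other separations have been found since. Tang, Zhang and Elphick \cite{TZE} showed that the inertia bound can be arbitrarily large when $\alpha(G)=2$, Chen and Zhang \cite{CZ} determined its order of magnitude for random graphs, and Abiad, van de Berg and Mattheus \cite{ABM} studied graph powers. As far as we know, however, the original proof of Theorem~\ref{thm:KW} is the only one in the literature. Our purpose is to give a simpler one. It yields both parts of the theorem at once, in the following slightly stronger form.

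\begin{theorem}\label{thm:main}
Let $G$ be an $n$-vertex $C_4$-free graph, and let $t$ be the number of its vertices that lie in a triangle. Then every weighted adjacency matrix $A$ of $G$ satisfies
\[
n_{\ge0}(A)\ge\frac n4-\frac t{64}.
\]
\end{theorem}

Theorem~\ref{thm:KW} follows immediately. If $G$ has girth at least $5$ then $t=0$, and in general $t\le n$ and $\frac14-\frac1{64}=\frac{15}{64}=0.2343\ldots>0.2320\ldots=\sqrt3-\frac32$.

Let us describe the argument and compare it with the earlier one. We keep the basic plan of Kwan and Wigderson, which is to rescale $A$ so that its rows have equal norms, and then to read off the number of positive eigenvalues from the traces of the first four powers. The difficulty with this plan is that the rescaling need not exist, as one sees already for a path with two edges. They overcome it by combining the Csima--Datta characterization of scalable matrices \cite{CD72} with Hall's theorem. This shows that a matrix which cannot be rescaled has a large zero block, and such matrices are handled by interlacing and induction. The rescaled matrices are handled by moment inequalities of He, Zhang and Zhang \cite{HZZ} and of Zelen \cite{Zel54}, one for each part of Theorem~\ref{thm:KW}.

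Instead, we put $\pm\varepsilon$ on the diagonal of $A$, with independent random signs. For small $\varepsilon$, the new matrix has at most $n_{\ge0}(A)$ positive eigenvalues (Lemma~\ref{lem:inertia}). Since its diagonal entries are non-zero, it can \emph{always} be rescaled, by a scaling that does not depend on the signs (Lemma~\ref{lem:scaling}). The rescaled loops may well be large, but because their signs are random, the unwanted closed walks that they create contribute nothing in expectation (Lemma~\ref{lem:normalized}). One explicit quartic polynomial then finishes the proof (Lemma~\ref{lem:quartic}).

Section~\ref{sec:prelim} contains three elementary lemmas, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. For completeness we derive Theorem~\ref{thm:separation} in Section~\ref{sec:example}, and we close with some remarks in Section~\ref{sec:conclusion}.

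\begin{remark}
Perturbing before scaling has precedents. Tang, Zhang and Elphick \cite[Lemma 2.2]{TZE} perturb the edge weights to make them non-zero. Closer to our argument, Chen and Zhang \cite[Lemma 2.1]{CZ} pass to $A+\varepsilon I$ and find a diagonal scaling by minimization. They equalize the diagonal of the positive part of the matrix rather than the row norms, and apply this to random graphs and to complements of expanders. Cancelling closed walks by random signs is standard in the trace method for random matrices (see e.g.\ \cite{FK81}). What we add is the use of random signs on the diagonal shift, which makes the shift compatible with the exact walk count of \cite{KW}, and an estimate for triangles that lets one polynomial serve for both parts of Theorem~\ref{thm:KW}.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

None of the three lemmas in this section involves a graph. All are variants of known facts, and we prove them in full.

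\subsection{Counting eigenvalues with a polynomial}

Bounding a distribution function by a polynomial is the classical method of Chebyshev, Markov and Stieltjes, which also underlies the inequalities in \cite{HZZ,Zel54}. We need just one instance of it.

\begin{lemma}\label{lem:quartic}
Every Hermitian matrix $B$ satisfies
\[
4\,n_{>0}(B)\ge 3\tr B+4\tr B^2-\tr B^3-2\tr B^4.
\]
\end{lemma}

\begin{proof}
The right-hand side is the sum, over the eigenvalues $x$ of $B$, of
\[
p(x)=3x+4x^2-x^3-2x^4=4\cdot x\cdot\frac{x+1}2\cdot\frac{x+1}2\cdot(3-2x).
\]
If $x\le0$ or $x\ge\frac32$, then $p(x)\le0$. Otherwise the last four factors are positive and add up to $4$, so $p(x)\le4$ by the AM--GM inequality.
\end{proof}

\subsection{Perturbing the diagonal}

The next lemma is one direction of Sylvester's law of inertia, with some room to spare.

\begin{lemma}\label{lem:inertia}
For every Hermitian matrix $A$ there is an $\varepsilon>0$ such that
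\[
n_{>0}\bigl(D(A+\varepsilon S)D\bigr)\le n_{\ge0}(A)
\]
whenever $S$ is diagonal with diagonal entries $\pm1$ and $D$ is diagonal with positive diagonal entries.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ so that $A$ has no eigenvalue in $(-\varepsilon,0)$, and let $W$ be the span of the eigenvectors of $A$ with negative eigenvalues. For $v\in W$ we have $v^*(A+\varepsilon S)v\le v^*Av+\varepsilon v^*v\le0$. So the Hermitian form of $B=D(A+\varepsilon S)D$ is non-positive on $D^{-1}W$, a subspace of codimension $n_{\ge0}(A)$. The span of the eigenvectors of $B$ with positive eigenvalues meets this subspace only in $0$, and hence has dimension at most $n_{\ge0}(A)$.
\end{proof}

\subsection{Scaling a matrix with positive diagonal}

Matrix scaling is easy when the diagonal is positive. The following fact appears in work of Brualdi, Parter and Schneider \cite{BPS66}, and the idea of proving such statements by minimization goes back at least to Marshall and Olkin \cite{MO68}.

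\begin{lemma}\label{lem:scaling}
Let $M$ be a symmetric $n\times n$ matrix with non-negative entries and positive diagonal. Then there are $d_1,\dots,d_n>0$ with $\sum_j d_id_jM_{ij}=\frac12$ for every $i\in[n]$.
\end{lemma}

\begin{proof}
For $x\in\R^n$, let
\[
F(x)=\sum_{i,j}M_{ij}e^{x_i+x_j}-\sum_i x_i\ \ge\ \sum_i\bigl(M_{ii}e^{2x_i}-x_i\bigr).
\]
Each summand on the right is bounded below and tends to infinity as $\ab{x_i}\to\infty$, so $F$ attains a minimum. At a minimizer, $0=\partial F/\partial x_i=2\sum_jM_{ij}e^{x_i+x_j}-1$ for every $i$. Take $d_i=e^{x_i}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first treat matrices that already have random loops and rows of equal norm. The fourth-moment count below is that of \cite[Lemma 3.1]{KW}; the point is that random loops do not disturb it.

\begin{lemma}\label{lem:normalized}
Let $G$ and $t$ be as in Theorem~\ref{thm:main}. Let
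\[
B=B_0+\diag(s_1\delta_1,\dots,s_n\delta_n),
\]
where $B_0$ is a fixed weighted adjacency matrix of $G$, the $\delta_i$ are fixed real numbers, and the $s_i\in\{-1,1\}$ are independent and uniformly random. If $\sum_j\ab{B_{ij}}^2=\frac12$ for every $i\in[n]$, then
\[
\E[n_{>0}(B)]\ge\frac n4-\frac t{64}.
\]
\end{lemma}

\begin{proof}
The absolute values $\ab{B_{ij}}$ do not depend on the signs. Put $\sigma=\sum_{i,j}\ab{B_{ij}}^4$, with the diagonal terms included. Clearly
\begin{equation}\label{eq:first}
\E[\tr B]=0\qquad\text{and}\qquad \tr B^2=\sum_{i,j}\ab{B_{ij}}^2=\frac n2.
\end{equation}

Next, consider a term $B_{ij}B_{jk}B_{k\ell}B_{\ell i}$ of $\tr B^4$ with $i\ne k$ and $j\ne\ell$. If the four indices are distinct, the term is zero, as $G$ is $C_4$-free. If not, then two cyclically consecutive indices agree, say $i=j$. In that case $k,\ell\ne i$, so the sign $s_i$ occurs in the term exactly once, and the term has mean zero. The terms with $i=k$ add up to $\sum_i\bigl(\sum_j\ab{B_{ij}}^2\bigr)^2=n/4$, as do those with $j=\ell$, and the terms with both $i=k$ and $j=\ell$ add up to $\sigma$. Hence
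\begin{equation}\label{eq:fourth}
\E[\tr B^4]=\frac n2-\sigma.
\end{equation}

Finally, a term $B_{ij}B_{jk}B_{ki}$ of $\tr B^3$ with a repeated index contains one of the signs once or three times, so it has mean zero. The other terms vanish unless $(i,j,k)$ belongs to the set $T$ of ordered triples that form a triangle in $G$. By the AM--GM inequality and cyclic symmetry,
\[
\E[\tr B^3]\le\sum_{(i,j,k)\in T}\frac{\ab{B_{ij}}^3+\ab{B_{jk}}^3+\ab{B_{ki}}^3}3=\sum_{(i,j,k)\in T}\ab{B_{ij}}^3.
\]
In the last sum, $i$ lies in the set $U$ of the $t$ vertices that are in triangles. Moreover, $i$ and $j$ determine $k$, since two triangles on one edge would create a $C_4$. As $b^3\le2b^4+\frac18b^2$ for all real $b$ (the difference is $2b^2(b-\frac14)^2$), we get
\begin{equation}\label{eq:third}
\E[\tr B^3]\le\sum_{i\in U}\sum_j\Bigl(2\ab{B_{ij}}^4+\tfrac18\ab{B_{ij}}^2\Bigr)\le2\sigma+\frac t{16}.
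\end{equation}
Taking expectations in Lemma~\ref{lem:quartic} and substituting \eqref{eq:first}, \eqref{eq:fourth} and \eqref{eq:third} gives
\[
4\,\E[n_{>0}(B)]\ge2n-\Bigl(2\sigma+\frac t{16}\Bigr)-2\Bigl(\frac n2-\sigma\Bigr)=n-\frac t{16}.\qedhere
\]
\end{proof}

The general case now takes only a few lines.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\varepsilon$ from Lemma~\ref{lem:inertia}. Apply Lemma~\ref{lem:scaling} to the matrix $M$ with $M_{ii}=\varepsilon^2$ and $M_{ij}=\ab{A_{ij}}^2$ for $i\ne j$, and let $D=\diag(\sqrt{d_1},\dots,\sqrt{d_n})$. Let $S$ be a diagonal matrix of independent uniformly random signs, and put
\[
B=D(A+\varepsilon S)D=DAD+\varepsilon D^2S.
\]
Here $DAD$ is a weighted adjacency matrix of $G$, and $\sum_j\ab{B_{ij}}^2=\sum_jd_id_jM_{ij}=\frac12$ for every $i$. So Lemmas~\ref{lem:inertia} and~\ref{lem:normalized} give
\[
n_{\ge0}(A)\ge\E[n_{>0}(B)]\ge\frac n4-\frac t{64}.\qedhere
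\]
\end{proof}

\section{Proof of Theorem \ref{thm:separation}}\label{sec:example}

It remains to exhibit regular graphs of girth at least $5$ with a small ratio bound. Like Kwan and Wigderson, we use subgraphs of polarity graphs due to Parsons \cite{Par76}, whose properties we check directly. The only results we quote are that $\alpha(G)\le\alpha_q(G)\le\vartheta(G)$ for every graph $G$, where $\vartheta$ is the Lov\'asz number \cite{MaRo}, and that $\vartheta(G)\le n\ab{\lmin}/(\lmax-\lmin)$ when $G$ is regular of positive degree \cite[Theorem 9]{Lov79}.

\begin{proof}[Proof of Theorem \ref{thm:separation}]
Let $q$ be any prime with $q\equiv3\pmod4$, so that $-1$ is not a square in $\F_q$. The vertices of $G$ are the pairs $\pm x$ with $x\in\F_q^3$ and $x\cdot x=-1$. (Such $x$ exist, as every element of $\F_q$ is a sum of two squares.) We join $\pm x$ to $\pm y$ if $x\cdot y=0$. Distinct vertices span distinct one-dimensional subspaces, so they have at most one common neighbor. A triangle would give a $3\times3$ matrix $X$ with $XX^{\mathsf T}=-I$, and thus $(\det X)^2=-1$. Hence $G$ has girth at least $5$, and Theorem~\ref{thm:main} gives $n_{\ge0}(A)\ge n/4$ for every weighted adjacency matrix $A$.

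Fix a vertex $\pm x$ and extend $x$ to an orthogonal basis $x,y,z$. The Gram determinant $-(y\cdot y)(z\cdot z)$ is a non-zero square, so the quadratic form on $x^\perp$ is a product $uv$ of two independent linear forms, and the form on $\F_q^3$ is $uv-w^2$. The equation $uv=-1$ has $q-1$ solutions, and $uv-w^2=-1$ has $q(q-1)+2q$. So $G$ is regular of degree $\lmax=(q-1)/2$ and has $n=q(q+1)/2$ vertices.

Let $N$ be the $0$--$1$ matrix that records orthogonality between the one-dimensional subspaces of $\F_q^3$. Its row sums are $q+1$, and $N^2=qI+J$ with $J$ the all-ones matrix, so its eigenvalues lie in $\{q+1,\pm\sqrt q\}$. The adjacency matrix of $G$ is a principal submatrix of $N$, and therefore $-\sqrt q\le\lmin<0$. We conclude that
\[
\frac{\ab{\lmin}}{\lmax-\lmin}\,n\le\frac{n\sqrt q}{(q-1)/2+\sqrt q}\le\frac{n\sqrt q}{(q+1)/2}=q^{3/2}\le(2n)^{3/4}\le4n^{3/4}.\qedhere
\]
\end{proof}

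\section{Concluding remarks}\label{sec:conclusion}

The polynomial in Lemma~\ref{lem:quartic} was not chosen at random. The distribution with mass $\frac14$ at each of $\pm1$ and mass $\frac12$ at $0$ has first four moments $0,\frac12,0,\frac12$, and $p$ is the quartic that stays below $4\cdot\mathbf 1_{x>0}$ and agrees with it at these three points. These are also the expected normalized traces in Lemma~\ref{lem:normalized} when $t=0$ and $\sigma/n\to0$. So a constant larger than $\frac14$ would seem to need information beyond the fourth moment.

We do not know whether the loss caused by triangles is real. A disjoint union of triangles, with its ordinary adjacency matrix, has exactly $n/3$ non-negative eigenvalues, so the best constant for $C_4$-free graphs lies between $\frac{15}{64}$ and $\frac13$.

\begin{question}
Does every weighted adjacency matrix $A$ of an $n$-vertex $C_4$-free graph satisfy $n_{\ge0}(A)\ge n/4$? Is it even true that $n_{\ge0}(A)\ge n/3$?
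\end{question}

\end{document}
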